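\documentclass[a4paper,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\operatorname{Ind}}
\newcommand{\pf}{\par\noindent\textbf{Proof.~}}
\newcommand{\qedd}{\hfill$\blacksquare$\par\medskip}
\newcommand{\ufootnote}[1]{{\let\thefootnote\relax\footnotetext{#1}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\title{A short proof of linear index growth\\
for hypersurfaces with Delaunay ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\ufootnote{\emph{Math. Subject Classification 2020}: 53A10, 53C42, 34C10.\\
\emph{Keywords}: Constant mean curvature, Morse index, Prüfer angle.}

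\begin{abstract}
\noindent\textbf{Abstract.~} Bérard, de Lima and Rossman computed the
growth rate of the Morse index of a constant mean curvature (cmc)
hypersurface whose ends are asymptotic to Delaunay unduloids. We give a
short proof of their theorem, valid at once in Euclidean and hyperbolic
space of any dimension, by reducing it to one first order differential
inequality. For properly embedded cmc $1$ surfaces of finite topology in
$\R^3$, we also show that the index differs from its linear asymptote by a
bounded amount.

\medskip
\noindent\textbf{Résumé.~} Bérard, de Lima et Rossman ont calculé le taux
de croissance de l'indice de Morse d'une hypersurface à courbure moyenne
constante (cmc) dont les bouts sont asymptotes à des onduloïdes de
Delaunay. Nous donnons de leur théorème une preuve courte, commune aux
espaces euclidien et hyperbolique de toute dimension, en le ramenant à une
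inégalité différentielle du premier ordre. Pour les surfaces de cmc $1$ et
de topologie finie proprement plongées dans $\R^3$, nous montrons aussi
que le reste est borné.
\end{abstract}

\section{Introduction}

The index of a complete noncompact surface with nonzero cmc in $\R^3$ is
infinite \cite{LR}, \cite{S}. When the surface is properly embedded and has
finite topology, Bérard, de Lima and Rossman \cite{BLR} found how much of
this index lies in a large ball $B(R)$ with fixed center. The purpose of
this paper is to simplify their proof. In its most familiar case, the
result reads as follows.

\begin{theorem}[\cite{BLR}]\label{T:R3}
Let $M\subset\R^3$ be a complete, properly embedded surface with cmc $1$ and
finite topology. Let $T_1,\dots,T_N$ be the periods of the Delaunay
unduloids to which, by \cite{KKS}, its ends converge. Then
\[
\lim_{R\to\infty}\frac{\ind(M\cap B(R))}{R}=\sum_{j=1}^N\frac{2}{T_j}\,.
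\]
\end{theorem}

Examples of such surfaces can be found in \cite{K} and \cite{MP}. We prove
the general form of the theorem, for hypersurfaces of $\R^{n+1}$ and
$\HH^{n+1}$. Cylindrical ends are allowed, and no rate of convergence is
assumed.

\medskip

In \cite{BLR} each end is cut into long pieces, along spheres on which a
Jacobi field of the unduloid satisfies a Dirichlet or a Neumann condition.
The indexes of the two kinds of model pieces are estimated by nodal domain
arguments, using the stability of half-unduloids and pointwise bounds on the
potential. The estimates are carried over to $M$ by eigenvalue perturbation,
which calls for a bound on the nullity. Finally the length of the pieces is
sent to infinity.

Here the ends are not cut. On a whole end we trap the second variation
between two rotationally invariant quadratic forms, whose coefficients tend
to those of the unduloid. Their indexes are numbers of zeros of solutions of
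ordinary differential equations. The inequality $|d'|\le K|\sin d|+o(1)$,
for the difference $d$ of two phases, shows that these zeros have the same
density as on the unduloid, where they can be read off from two Killing
fields. None of the steps listed in the previous paragraph is needed.

\medskip

\textbf{Remark.~} We keep three ingredients of \cite{BLR}: bracketing (now
only to remove the compact core), spherical harmonics, and the two Killing
fields. Lemma~\ref{L:jacobi}, which we reprove, is in substance contained in
their Lemmas 3.2 and 3.5 and in the proof of their Proposition 4.1; for
$\R^3$ see also \cite{KKS}, \cite{KMP}, \cite{MP}. The phase is due to Prüfer
\cite{P}. Lemma~\ref{L:ode} is a version of the familiar stability of
rotation numbers (compare \cite{JM}), and taking the difference of two
phases is the basic device of relative oscillation theory \cite{KT}. Our
contribution is the reduction of the theorem to these two elementary lemmas.

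\medskip

Section~\ref{S:frame} fixes the notation. The two lemmas are proved in
Sections~\ref{S:delaunay} and~\ref{S:ode}. The main theorem is stated and
proved in Subsection 5.2. Subsection 5.3 is a supplement on the size of the
error term.

\section{Framework}\label{S:frame}

Throughout, $n\ge2$, the ambient space is $\R^{n+1}$ (curvature $c=0$) or
$\HH^{n+1}$ (curvature $c=-1$), and $M^n$ has constant normalized mean
curvature $H>|c|$. The second variation is the quadratic form
\[
Q(u)=\int_M\big(|\nabla u|^2-Vu^2\big)\,,\qquad V=nc+\|\mathrm{II}\|^2 ,
\]
where $\mathrm{II}$ is the second fundamental form. Solutions of its
Euler--Lagrange equation are called Jacobi fields. Since isometries preserve
mean curvature, the normal component of a Killing field is a Jacobi field.

The \emph{index} of a quadratic form is the supremum of the dimensions of
the subspaces on which it is negative definite. It is additive over direct
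sums, and it cannot increase when the form increases or its domain shrinks.
Imposing $k$ linear conditions lowers it by at most $k$. (In particular, a
volume constraint would not affect our results.)

We write $\ind$ for an index taken on $H^1_0$ (Dirichlet), and $\ind_N$ for
an index taken on $H^1$ (Neumann). For a domain $\Omega\subset M$, the
symbols $\ind(\Omega)$ and $\ind_N(\Omega)$ refer to $Q$. If $\Omega$ is
compact with smooth boundary, then $\ind(\Omega)\le\ind_N(\Omega)<\infty$.

\section{Delaunay unduloids}\label{S:delaunay}

\paragraph{3.1 Unduloids in cylindrical coordinates.}
For $t\in\R$, $r>0$ and $\omega\in S^{n-1}$, consider the point
\begin{equation}\label{E:coord}
x=(r\omega,\,t)\in\R^{n+1}\qquad\text{or}\qquad
x=e^t\Big(\omega\tanh r,\ \frac1{\cosh r}\Big)\in\HH^{n+1},
\end{equation}
the latter in the half-space model. The axis $r=0$ is a geodesic with
arc-length $t$, and the ambient metric is
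\[
h^2dt^2+dr^2+f^2d\omega^2,\qquad (h,f)=(1,r)\ \text{ or }\ (\cosh r,\sinh r).
\]

An unduloid $\cD$ is a cmc graph $r=\rho(t)$, with $\rho$ positive and
periodic. From now on $h$ and $f$ are evaluated at $r=\rho(t)$, and
$A=(h^2+\rho'^2)^{1/2}$. We use the classical description of these
hypersurfaces (\cite{Hs}, \cite{KKS}, \cite{KKMS}). The \emph{weight}
\begin{equation}\label{E:weight}
\mu=f^{n-1}\Big(\frac{h^2}{A}-Hf\Big)
\end{equation}
is a positive constant. If $\rho$ is not constant and $T$ is its least
period, then its critical points (the necks and bulges) are spaced exactly
$T/2$ apart. If $\rho$ is constant, $\cD$ is a cylinder, and $T$ is defined,
as in \cite{BLR}, to be the limit of the periods of the unduloids with the
same $H$ which tend to it.

The induced metric on $\cD$ is $A^2dt^2+f^2d\omega^2$. Hence the second
variation of $\cD$ is
\[
\iint\big(p\,u_t^2+b\,|\nabla_\omega u|^2-v\,u^2\big)\,dt\,d\omega\,,
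\]
where $p=f^{n-1}/A$, $b=Af^{n-3}$ and $v=Af^{n-1}V$. These are smooth
$T$-periodic functions of $t$, and $p,b>0$. If $Y$ is a spherical harmonic
with eigenvalue $\lambda\ge0$, then $y(t)Y(\omega)$ is a Jacobi field exactly
when
\begin{equation}\label{E:jacobi}
(py')'+(v-\lambda b)\,y=0\,.
\end{equation}
The two smallest values of $\lambda$ are $0$ (for $Y=1$) and $n-1$ (for
$Y=\omega_1$).

\paragraph{3.2 Two Jacobi fields.}
The following lemma contains the geometry needed in the proof.

\begin{lemma}\label{L:jacobi}
For $\lambda=0$, Equation \eqref{E:jacobi} has a $T$-periodic solution $y_0$
whose zero set is a translate of $\frac T2\Z$. For $\lambda=n-1$, it has a
positive solution $y_1$.
\end{lemma}

\pf The unit normal of $\cD$ is $(h/A)\nabla(r-\rho(t))$. So each Killing
field $Z$ gives the Jacobi field $(h/A)(Zr-\rho'\,Zt)$.

The field $Z=-\partial/\partial t$ gives $y_0=h\rho'/A$, which is as required
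unless $\cD$ is a cylinder. In that case, approximate $\cD$ by unduloids with
a neck at $t=0$, and scale their solutions so that $y_0'(0)=1$. By continuous
dependence on the coefficients, these converge in $C^1_{\rm loc}$ to a
nontrivial $T$-periodic solution for $\cD$. Its zeros are simple, so they are
exactly the limits of the zeros of the approximations.

Next take $Z=\partial/\partial x_1$, a Killing field in both models. In
$\R^{n+1}$ we have $Zr=\omega_1$ and $Zt=0$, which gives $y_1=1/A$. In
$\HH^{n+1}$ we have $\sinh r=|(x_1,\dots,x_n)|/x_{n+1}$ and $t=\log|x|$.
Thus $Zr=e^{-t}\omega_1$ and $Zt=e^{-t}\omega_1\tanh r$, which gives
\[
y_1=e^{-t}\,(h-f\rho')/A\,.
\]
Since $\mu>0$ and $H>1$, \eqref{E:weight} implies $h^2>fA$. Squaring, we get
$f^2\rho'^2<h^2(h^2-f^2)=h^2$, and so $y_1>0$. \qedd

\section{Index estimates in one variable}\label{S:ode}

We use Sturm's oscillation theorem (\cite{CL}, Chapter 8) in the following
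form. For smooth $p>0$ and $q$, the index of $\int_0^R(pu'^2-qu^2)\,dt$ on
$H^1_0(0,R)$ is the number of zeros in $(0,R)$ of a nontrivial solution of
$(py')'+qy=0$ with $y(0)=0$.

\begin{lemma}\label{L:ode}
Let $p,\tilde p>0$ and $q,\tilde q$ be smooth functions on $[0,\infty)$.
Assume that $1/p$ and $q$ are bounded, and that
\[
\eta:=|1/\tilde p-1/p|+|\tilde q-q|\longrightarrow0\qquad(t\to\infty).
\]
Let $y$ be any nontrivial solution of $(py')'+qy=0$, and let $z(R)$ be the
number of its zeros in $(0,R)$. Then, on $H^1_0(0,R)$ as well as on
$H^1(0,R)$, the index of $\int_0^R(\tilde p\,u'^2-\tilde q\,u^2)\,dt$ is
$z(R)+o(R)$.
\end{lemma}

\pf As $H^1_0$ has codimension $2$ in $H^1$, we need only consider $H^1_0$.
Write $(py',y)=a\,(\cos\theta,\sin\theta)$, with smooth functions $a>0$ and
$\theta$. Then
\[
\theta'=F(t,\theta):=\frac1p\cos^2\theta+q\sin^2\theta\,.
\]
The zeros of $y$ are the points where $\theta\in\pi\Z$, and there
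$\theta'>0$. Hence $z(R)=\theta(R)/\pi+O(1)$. By the same remark and Sturm's
theorem, the index to be computed is $\tilde\theta(R)/\pi+O(1)$, where
$\tilde\theta$ is the phase of a nontrivial solution of
$(\tilde p\tilde y')'+\tilde q\tilde y=0$ with $\tilde y(0)=0$. So we must
show that $d=\tilde\theta-\theta$ satisfies $d(R)=o(R)$.

Subtract the equations for the two phases, and use
$\sin^2\tilde\theta-\sin^2\theta=\sin(\tilde\theta+\theta)\sin d$. With a
constant $K>\sup|q-1/p|$, this gives
\begin{equation}\label{E:key}
|d'|\le K|\sin d|+\eta\,.
\end{equation}
Given $\delta>0$, put
\[
G_\delta(x)=\int_0^x\frac{ds}{K|\sin s|+\delta}\,.
\]
For large $t$ we have $\eta\le\delta$, and then $|(G_\delta\circ d)'|\le1$ by
\eqref{E:key}. The integrand is $\pi$-periodic, so
$|G_\delta(x)|\ge(|x|/\pi-1)\,G_\delta(\pi)$. Therefore
\[
\limsup_{R\to\infty}\frac{|d(R)|}{R}\le\frac{\pi}{G_\delta(\pi)}\,.
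\]
The right-hand side tends to $0$ with $\delta$, because
$\int_0^\pi ds/\sin s=\infty$. \qedd

\section{Index growth results}\label{S:growth}

\paragraph{5.1 Hypersurfaces with Delaunay ends.}
We work with the class of hypersurfaces considered in \cite{BLR}.

\begin{definition}
A cmc hypersurface $M$ is \emph{asymptotically Delaunay} if it consists of a
compact part $M_0$ and of ends $E_1,\dots,E_N$, attached along
$\partial M_0$, with the following property. In coordinates \eqref{E:coord}
about the axis of some unduloid $r=\rho_j(t)$, the end $E_j$ is a graph
\[
r=\rho_j(t)+w_j(t,\omega)\,,\qquad t\ge0,\quad\omega\in S^{n-1},
\]
where $w_j$ and its derivatives of order at most $2$ tend to $0$ as
$t\to\infty$, uniformly in $\omega$.
\end{definition}

We denote by $T_j$ the period of this unduloid and by $E_j^R$ the part of
$E_j$ where $t\le R$. We also put $M^R=M_0\cup E_1^R\cup\dots\cup E_N^R$.

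\paragraph{5.2 Main result.}
The general statement is the following.

\begin{theorem}\label{T:main}
Let $M$ be an asymptotically Delaunay cmc hypersurface of $\R^{n+1}$ or
$\HH^{n+1}$, and let $B(R)$ be the ambient ball of radius $R$ about a fixed
point. Then, as $R\to\infty$,
\begin{equation}\label{E:main}
\ind(M\cap B(R))=R\,\sum_{j=1}^N\frac2{T_j}+o(R)\,.
\end{equation}
\end{theorem}

\textbf{Remark.~} A complete, properly embedded surface of finite topology
with cmc $H>|c|$ is asymptotically Delaunay, by \cite{KKS} in $\R^3$ and by
\cite{KKMS} in $\HH^3$. By \cite{KKMS}, the same holds in hyperbolic spaces of
higher dimension if each end stays at bounded distance from a geodesic ray.
In \cite{BLR}, hypotheses of this kind serve only to invoke these structure
theorems, which provide the periods in the statement. Thus
Theorem~\ref{T:main} covers Theorem~\ref{T:R3} above and Theorems 5.1 and 5.2
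of \cite{BLR}.

\medskip

\pf In the first three steps we fix an end $E$ and omit the subscript $j$.

\medskip

\textbf{Step 1, Comparison with invariant forms.~} In the coordinates
$(t,\omega)$, the second variation of $E$ is
\[
Q(u)=\iint\big(\cA(du)-\tilde v\,u^2\big)\,dt\,d\omega\,.
\]
The positive definite form $\cA$ and the function $\tilde v$ depend smoothly
on the $2$-jet of $\rho+w$. For $w=0$ they reduce to
$\cA_0(du)=p\,u_t^2+b\,|\nabla_\omega u|^2$ and $v$. By periodicity, the
$2$-jet of $\rho$ stays in a compact set, and $\rho,p,b$ are bounded away from
$0$. Hence there is a smooth function $\eps(t)>0$ on $[0,\infty)$, tending to
$0$ at infinity, such that
\[
e^{-\eps}\cA_0\le\cA\le e^{\eps}\cA_0\,,\qquad|\tilde v-v|\le\eps\,.
\]

Expand $u\in H^1(E^R)$ as $\sum_{i\ge0}u_i(t)Y_i(\omega)$ in an orthonormal
basis of spherical harmonics, with eigenvalues
$0=\lambda_0<\lambda_1=n-1\le\lambda_2\le\cdots$. The preceding inequalities
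give
\begin{equation}\label{E:trap}
\sum_{i\ge0}Q^-_{\lambda_i}(u_i)\ \le\ Q(u)\ \le\
\sum_{i\ge0}Q^+_{\lambda_i}(u_i)\,,
\end{equation}
where
\[
Q^\pm_\lambda(y)=\int_0^R\Big(e^{\pm\eps}\big(p\,y'^2+\lambda b\,y^2\big)
-(v\mp\eps)\,y^2\Big)\,dt\,.
\]
For fixed $\lambda$, Lemma~\ref{L:ode} applies to $Q^\pm_\lambda$, with
$q=v-\lambda b$. Using the solutions $y_0$ and $y_1$ of
Lemma~\ref{L:jacobi}, we obtain
\begin{equation}\label{E:modes}
\ind(Q_0^\pm)=\frac{2R}T+o(R)\,,\qquad\ind(Q_{n-1}^-)=o(R)\,,
\end{equation}
and the same for $\ind_N$.

\medskip

\textbf{Step 2, The lower bound.~} Applying \eqref{E:trap} to functions of
$t$ alone, we get
\[
\ind(E^R)\ge\ind(Q_0^+)=\frac{2R}T+o(R)\,.
\]

\textbf{Step 3, The upper bound.~} Since $\lambda_i\to\infty$, there is an
integer $m$, independent of $R$, such that $\lambda_ie^{-\eps}b\ge v+\eps$ on
$[0,\infty)$ for all $i>m$. For these $i$ we have $Q^-_{\lambda_i}\ge0$. For
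$1\le i\le m$ we have $Q^-_{\lambda_i}\ge Q^-_{n-1}$. By \eqref{E:trap} and
\eqref{E:modes},
\[
\ind_N(E^R)\le\ind_N(Q_0^-)+m\,\ind_N(Q_{n-1}^-)=\frac{2R}T+o(R)\,.
\]

\textbf{Step 4, Adding up the ends.~} Extension by zero and restriction give
injections
\[
\bigoplus_jH_0^1(E_j^R)\longrightarrow H^1_0(M^R)\longrightarrow
H^1(M_0)\oplus\bigoplus_jH^1(E_j^R)
\]
which preserve $Q$. Consequently
\[
\sum_j\ind(E_j^R)\le\ind(M^R)\le\ind_N(M_0)+\sum_j\ind_N(E_j^R)\,.
\]
As $\ind_N(M_0)$ is a finite constant, $\ind(M^R)=R\sum_j2/T_j+o(R)$.

Finally, a point of $E_j$ is at bounded distance from the point of the axis
with the same coordinate $t$. Its distance to the center of the ball is
therefore $t+O(1)$. So there is a constant $R_0$ such that
$M^{R-R_0}\subset M\cap B(R)\subset M^{R+R_0}$ for large $R$, and
\eqref{E:main} follows from the monotonicity of the Dirichlet index. \qedd

\paragraph{5.3 A sharper growth result.}
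For the surfaces of Theorem~\ref{T:R3}, the functions $w_j$ and their
derivatives decay exponentially (\cite{KKS}; see \cite{KMP}, Theorem 2.2), so
the next theorem applies to all of them. Its one-dimensional content belongs
to the theory of perturbed periodic equations begun by Rofe-Beketov (see
\cite{KT}); we give a direct argument.

\begin{theorem}
In Theorem~\ref{T:main}, assume that the $w_j$ and their derivatives of order
at most $2$ are $O(e^{-2\gamma t})$ for some $\gamma>0$. Then \eqref{E:main}
holds with $O(1)$ in place of $o(R)$.
\end{theorem}

\pf We can now take $\eps=O(e^{-2\gamma t})$, so that
$\eta=O(e^{-2\gamma t})$. Every $o(R)$ above comes from the function $d$ in the
proof of Lemma~\ref{L:ode}, with $y=y_0$ or $y=y_1$. It suffices to show that
$d$ is bounded in these cases.

The formulas for $y_0$ and $y_1$ show that the amplitude is
$a=e^{-\sigma t}a_0$, with $\sigma\in\{0,1\}$ and $a_0$ positive and
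periodic. Put $\beta=e^{-\gamma t}a_0^{-2}$. Differentiating
$a^2=y^2+(py')^2$, we find
\[
\partial_\theta F(t,\theta)=2\Big(q-\frac1p\Big)\sin\theta\cos\theta
=-\frac{2a'}{a}=\frac{\beta'}{\beta}+\gamma+2\sigma\,.
\]
The function $F$ is $\pi$-periodic in $\theta$. At a point where
$d=k\pi\pm\beta$ with $k\in\Z$, Taylor's formula therefore gives
\[
(d\mp\beta)'=\pm(\gamma+2\sigma)\,\beta+O(e^{-2\gamma t})\,,
\]
uniformly in $k$. The first term dominates for $t$ larger than some $t_0$.
From then on, $d$ can cross the curves $k\pi+\beta$ only upwards and the
curves $k\pi-\beta$ only downwards. Choose a curve of the first family below
$d(t_0)$ and a curve of the second family above it. Then $d$ stays between
these two bounded curves. \qedd

\end{document}
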